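\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=cyan]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Id}{Id}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\free}[1]{\mathcal{F}({#1})}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cut-off functions and Lipschitz-free spaces over nets and grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
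We give a short, self-contained proof of the theorem of Aliaga and Medina that $\mathcal{F}(M)$ is isomorphic to its countable $\ell_1$-sum whenever $M$ is a net in a Banach space or the integer grid of $\ell_1$. Both cases follow from one pair of explicit operators built from cut-off functions. No Lipschitz extension operators are involved, and the net need not be replaced by a subgroup. The same operators give the conclusion for every unbounded homogeneous metric space, which settles the unbounded case of a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Isomorphisms between Lipschitz-free spaces are usually obtained by Pe\l czy\'nski's decomposition method (see \cite{AACD,Kaufmann} or, for a recent example, \cite{Mason}). It is therefore useful to know which metric spaces $M$ satisfy
\begin{equation}\label{eq:sum}
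\free{M}\sim\ell_1(\free{M}),
\end{equation}
where the right-hand side is the $\ell_1$-sum of countably many copies of $\free{M}$. Kaufmann \cite{Kaufmann} proved \eqref{eq:sum} when $M$ is a Banach space. His argument rescales towards the origin, which cannot be done in a discrete space. H\'ajek and Novotn\'y \cite[Theorem 8]{HN} obtained \eqref{eq:sum} for nets in a class of Banach spaces that includes the classical ones. Albiac, Ansorena, C\'uth and Doucha obtained it for nets in doubling self-similar spaces \cite[Corollary 5.10]{AACD}, and asked about nets in general Banach spaces \cite[Question 6.5]{AACD}. Dual questions for nets, and for the integer grid $\ZZ_{\ell_1}$ of $\ell_1$, had been posed by Candido, C\'uth and Doucha \cite{CCD}.

These questions were answered by Aliaga and Medina, whose main result is that \eqref{eq:sum} holds for every net in a Banach space and for $\ZZ_{\ell_1}$ \cite[Theorems 3.6 and 3.11]{AM}. Theirs is the only proof we know of, and it treats the two cases separately. For nets, they prove an extension theorem for unions of well-separated sets and combine it with Kalton's decomposition \cite{Kalton}. This yields \eqref{eq:sum} for unbounded homogeneous spaces whose balls admit uniformly bounded, weak$^*$ continuous extension operators. To apply this to a net, they retract the net onto its balls and use two further results: the isomorphism class of its free space does not depend on the choice of net \cite[Proposition 5]{HN}, and every infinite-dimensional normed space has a net that is a subgroup \cite[Theorem C]{DBRS}. For the grid, they combine the interpolation operators of Lancien and Perneck\'a \cite{LP} with an extension operator from a union of coordinate subspaces of $\ell_1$.

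\subsection{Summary of results}

In Section \ref{sec:cutoff} we prove that \eqref{eq:sum} holds as soon as the base point of $M$ can be moved arbitrarily far by uniformly Lipschitz self-maps with uniformly Lipschitz left inverses (Theorem \ref{th:criterion}). We split each of countably many copies of $\free{M}$ into pieces of bounded support, move the pieces into disjoint balls of $M$, and bring them back. The point is that the returning operator may take its values in copies of $\free{M}$ itself, rather than in free spaces over balls. A cut-off function is then enough to define it, and no extension problem arises.

In Section \ref{sec:applications} we check the hypothesis. It is immediate for unbounded homogeneous spaces (Theorem \ref{th:homogeneous}), and in particular for the grid (Theorem \ref{th:grid}). For a net, it is enough to dilate, translate and round to the net (Theorem \ref{th:net}). Theorems \ref{th:net} and \ref{th:grid} together are the main result of \cite{AM}. Their proofs use nothing about $\free{M}$ beyond its universal property.

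Several ingredients are borrowed. The dyadic partition of unity is due to Kalton \cite[Section 4]{Kalton}. Moving balls far apart, by isometries or by dilations, goes back at least to \cite[Theorem 1.13]{CCD}, and is also the idea of \cite[Proposition 3.1]{AM}. Gluing with disjointly supported cut-offs appears in \cite[Section 3]{AACD} and \cite[Theorem 2.7]{AM}, in both places together with extension operators. The fact that rounding preserves Lipschitz maps on separated sets is used in \cite{HN} and \cite[Lemma 3.5]{AM}. What we add is the removal of the extension operators, and the observation that left invertible maps can take the place of isometries.

\subsection{Definitions and preliminaries}

Scalars are real, and $E\sim F$ means that the Banach spaces $E$ and $F$ are isomorphic. We write $J_n:E\to\ell_1(E)$ for the isometric embedding as the $n$-th summand, where $n\in\NN=\set{1,2,\ldots}$.

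Throughout, $(M,d)$ is a metric space with base point $0$, and $B(z,r)$ is a closed ball in $M$. The \emph{Lipschitz-free space} $\free{M}$ is a Banach space equipped with an isometric embedding $\delta:M\to\free{M}$ such that $\delta(0)=0$ and $\delta(M)$ has dense linear span. Its universal property is the following: for every $L$-Lipschitz map $f$ from $M$ into a Banach space $E$ with $f(0)=0$, there is an operator $T:\free{M}\to E$ with $T\circ\delta=f$ and $\norm{T}\leq L$. We call $T$ the \emph{linearization} of $f$. Up to linear isometry, $\free{M}$ is unchanged if we move the base point or multiply the metric by a constant. Its dual is the space $\Lip_0(M)$ of real Lipschitz functions vanishing at $0$. See \cite[Chapter 3]{Weaver} for these facts.

We need Pe\l czy\'nski's method \cite{Pelczynski} only in its simplest form.

\begin{lemma}[Pe\l czy\'nski]\label{lm:pelczynski}
Let $E$ be a Banach space. If there are operators $S:\ell_1(E)\to E$ and $T:E\to\ell_1(E)$ with $TS=\Id$, then $E\sim\ell_1(E)$.
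\end{lemma}

\begin{proof}
With $W=\ker T$ we have
$E\sim\ell_1(E)\oplus W\sim\ell_1(E)\oplus\ell_1(E)\oplus W\sim\ell_1(E)\oplus E\sim\ell_1(E)$.
\end{proof}

\section{Cut-off functions}\label{sec:cutoff}

For $z\in M$ and $r>0$, let
$$
\chi_{z,r}(x)=\min\set{1,\max\set{0,\,2-d(x,z)/r}},\qquad x\in M.
$$
This function is $\frac1r$-Lipschitz, takes values in $[0,1]$, equals $1$ on $B(z,r)$, and vanishes when $d(x,z)\geq 2r$. Following Kalton, we also put
$$
\varphi_1=\chi_{0,2}\qquad\text{and}\qquad\varphi_k=\chi_{0,2^k}-\chi_{0,2^{k-1}}\quad\text{for }k\geq2.
$$
If $\varphi_k(x)\neq0$, then $d(x,0)<2^{k+1}$, and also $d(x,0)>2^{k-1}$ when $k\geq2$. Hence at most two of the functions $\varphi_k$ are non-zero at any point. By telescoping, $\sum_k\varphi_k=1$ on $M$.

The next lemma contains all the estimates that we need.

\begin{lemma}\label{lm:cutoff}
Let $E$ be a Banach space.
\begin{enumerate}[label={\upshape{(\alph*)}}]
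\item If $f:M\to E$ is $L$-Lipschitz and $f(z)=0$, then $\chi_{z,r}f$ is $3L$-Lipschitz for every $r>0$. In particular, if $f(0)=0$ then every $\varphi_kf$ is $6L$-Lipschitz.
\item If the maps $f_i:M\to E$ are $L$-Lipschitz and at most $m$ of them are non-zero at any point, then $\sum_if_i$ is $2mL$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\chi=\chi_{z,r}$ and take $x,y\in M$. There is nothing to prove if $\chi(x)=\chi(y)=0$, so by symmetry assume that $\chi(x)\neq0$. Then $\norm{f(x)}\leq Ld(x,z)\leq 2rL$, and
$$
\norm{\chi(x)f(x)-\chi(y)f(y)}\leq\abs{\chi(x)-\chi(y)}\norm{f(x)}+\chi(y)\norm{f(x)-f(y)}\leq 3Ld(x,y).
$$

(b) Given $x,y\in M$, at most $2m$ of the differences $f_i(x)-f_i(y)$ are non-zero.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $M$ be a pointed metric space, $P\subset M$ an unbounded set and $L\geq1$. Suppose that for every $z\in P$ there are $L$-Lipschitz maps $u,w:M\to M$ such that
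$$
u(0)=z\qquad\text{and}\qquad w\circ u=\Id_M .
$$
Then $\free{M}\sim\ell_1(\free{M})$.
\end{theorem}

\begin{proof}
Put $r_k=2^{k+1}L$. Choose points $z_{nk}\in P$, for $(n,k)\in\NN^2$, such that the balls $B(z_{nk},2r_k)$ are pairwise disjoint and do not contain $0$. This can be done one point at a time, because $P$ is unbounded and only a bounded set has to be avoided at each step. Let $u_{nk},w_{nk}$ be the maps associated with $z_{nk}$, and note that $w_{nk}(z_{nk})=0$. Define $s_n:M\to\free{M}$ and $t:M\to\ell_1(\free{M})$ by
\begin{align*}
s_n(x)&=\sum_{k}\varphi_k(x)\,\big(\delta(u_{nk}(x))-\delta(z_{nk})\big),\\
t(y)&=\sum_{n,k}\chi_{z_{nk},r_k}(y)\,J_n\delta(w_{nk}(y)).
\end{align*}
At any point, the first sum has at most two non-zero terms and the second has at most one. By Lemma \ref{lm:cutoff}(a), the terms of the first sum are $6L$-Lipschitz and those of the second are $3L$-Lipschitz. By Lemma \ref{lm:cutoff}(b), each $s_n$ is $24L$-Lipschitz and $t$ is $6L$-Lipschitz. All these maps vanish at $0$, so they have linearizations $S_n$ and $T$. The formula $S((\mu_n)_n)=\sum_nS_n\mu_n$ defines an operator $S:\ell_1(\free{M})\to\free{M}$ of norm at most $24L$.

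Fix $n\in\NN$ and $x\in M$. If $\varphi_k(x)\neq0$, then $d(u_{nk}(x),z_{nk})\leq Ld(x,0)\leq r_k$. Thus both $u_{nk}(x)$ and $z_{nk}$ lie in $B(z_{nk},r_k)$, where $t=J_n\circ\delta\circ w_{nk}$. It follows that $t(u_{nk}(x))=J_n\delta(x)$ and $t(z_{nk})=0$, and therefore
$$
TSJ_n\delta(x)=Ts_n(x)=\sum_k\varphi_k(x)\,\big(t(u_{nk}(x))-t(z_{nk})\big)=\sum_k\varphi_k(x)\,J_n\delta(x)=J_n\delta(x).
$$
The vectors $J_n\delta(x)$ span a dense subspace of $\ell_1(\free{M})$. So $TS=\Id$, and Lemma \ref{lm:pelczynski} applies.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Homogeneous metric spaces}

Call $M$ \emph{homogeneous} if its group of surjective isometries is transitive. The following result was proved in \cite[Theorem 3.2]{AM} under the additional assumption that the balls of $M$ admit uniformly bounded, weak$^*$ continuous extension operators.

\begin{theorem}\label{th:homogeneous}
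If $M$ is unbounded and homogeneous, then $\free{M}\sim\ell_1(\free{M})$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:criterion} with $P=M$ and $L=1$, taking for $u$ a surjective isometry with $u(0)=z$, and $w=u^{-1}$.
\end{proof}

This covers all non-zero Banach spaces, which gives back Kaufmann's theorem, and all infinite finitely generated groups with their word metrics. It also answers the second part of \cite[Question 2]{AM} for unbounded spaces. We do not settle that question for bounded homogeneous spaces.

\subsection{Nets in Banach spaces}

A \emph{net} in a Banach space $X$ is a set $N\subset X$ for which there are $\alpha,\beta>0$ such that distinct points of $N$ are at distance at least $\alpha$, and every point of $X$ is within distance $\beta$ of some point of $N$. Translating a net and rounding back to it may identify different points. This does not happen if the net is dilated first.

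\begin{theorem}[Aliaga, Medina]\label{th:net}
If $N$ is a net in a Banach space $X$, then $\free{N}\sim\ell_1(\free{N})$.
\end{theorem}

\begin{proof}
Both spaces are zero if $X=\set{0}$, so assume that $X\neq\set{0}$. Then $N$ is unbounded. After translating and rescaling, we may assume that the base point of $N$ is the origin, that $\alpha=1$ and that $\beta\geq1$. Every $v\in X$ is at distance less than $\frac12$ from at most one point of $N$. Let $\pi(v)$ be that point if it exists, and otherwise any point of $N$ within distance $\beta$ of $v$. In both cases $\norm{\pi(v)-v}\leq\beta$.

Given $z\in N$, define $u,w:N\to N$ by
$$
u(x)=\pi(z+3\beta x)\qquad\text{and}\qquad w(x)=\pi\Big(\frac{x-z}{3\beta}\Big).
$$
Then $u(0)=z$. For $x\in N$ we have
$$
\norm{\frac{u(x)-z}{3\beta}-x}=\frac{\norm{u(x)-(z+3\beta x)}}{3\beta}\leq\frac13,
$$
so $w(u(x))=x$. Finally, if $x\neq y$ are in $N$ then $\norm{x-y}\geq1$, so both $\norm{u(x)-u(y)}$ and $\norm{w(x)-w(y)}$ are at most
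$$
3\beta\norm{x-y}+2\beta\leq5\beta\norm{x-y}.
$$
Theorem \ref{th:criterion} now applies with $P=N$ and $L=5\beta$.
\end{proof}

\subsection{The integer grid in \texorpdfstring{$\ell_1$}{l1}}

The grid $\ZZ_{\ell_1}$ is the set of finitely supported integer sequences, with the metric of $\ell_1$.

\begin{theorem}[Aliaga, Medina]\label{th:grid}
$\free{\ZZ_{\ell_1}}\sim\ell_1(\free{\ZZ_{\ell_1}})$.
\end{theorem}

\begin{proof}
The grid is an unbounded additive subgroup of $\ell_1$. Its translations are surjective isometries, so Theorem \ref{th:homogeneous} applies.
\end{proof}

The geometry of $\ell_1$ plays no role here: the same proof works for any non-zero additive subgroup of a normed space, such as the integer grid of any Schauder basis.

\begin{remark}
By duality, $\Lip_0(M)$ is isomorphic to its countable $\ell_\infty$-sum in all of the cases above. Two further results of \cite{AM} then follow from results in \cite{CCD}.

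First, by \cite[Lemma 1.3]{CCD}, if the sets $M_n\subset M$ contain $0$ and $d(x,M_n)\to0$ for every $x\in M$, then $\Lip_0(M)$ is isomorphic to a complemented subspace of $\big(\bigoplus_n\Lip_0(M_n)\big)_\infty$. Take $M=X$ and $M_n=\frac1nN$, where $N$ is a net in $X$ containing $0$. Theorem \ref{th:net} then shows that $\Lip_0(N)$ contains a complemented copy of $\Lip_0(X)$, which is \cite[Theorem 3.7]{AM}.

Second, the countable $\ell_\infty$-sums of $\Lip_0(\ZZ_{\ell_1})$ and $\Lip_0(\ell_1)$ are isomorphic by \cite[Proposition 3.7]{CCD}. Applying Theorem \ref{th:homogeneous} to both metric spaces gives $\Lip_0(\ZZ_{\ell_1})\sim\Lip_0(\ell_1)$, which is \cite[Theorem 3.9]{AM}.
\end{remark}

\end{document}
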